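# A direct proof of Dykema's theorem on free products of finite dimensional abelian C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema determined the ideals of the reduced free product of two finite dimensional abelian C\*-algebras and showed that its stable rank is 1. We give a short proof that uses no induction on the dimensions. The same averaging argument proves his theorem on free products with a diffuse factor.

## Introduction.

Reduced free products of C\*-algebras go back to Voiculescu [V1] and Avitzour [Av]. Their model is the reduced C\*-algebra of a free product of groups, and the first results on their structure followed that model. Powers [Po] proved simplicity and uniqueness of the trace for $C^*_r(F_2)$, and Paschke and Salinas [PS] treated other free products of groups. Avitzour replaced the group elements by unitaries of state zero. Under his hypotheses, Dykema, Haagerup and Rørdam [DHR] proved stable rank 1 in the tracial case.

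A finite dimensional abelian algebra need not contain a unitary of trace zero, and a free product of two such algebras need not be simple. Dykema [Dy] described these free products completely; see Theorem 1 below. He first treated free products in which one factor contains a Haar unitary (Theorem 2). He then split minimal projections one at a time, recognizing a corner of each intermediate algebra as a new free product. This second part takes four lemmas, nine cases and several inductions, through which statements about ideals, fullness and diffuse subalgebras must be carried. Ivanov [Iv] later extended the results to nonabelian finite dimensional algebras.

Robert's notion of selflessness [Rob] has opened a new route to simplicity and stable rank 1. It has been established for many free products [HKR], [FKOP]. In particular, Klisse and Pagliero [KP] treat free products with a Haar unitary, a setting close to that of Theorem 2. For finite dimensional abelian algebras, however, the selflessness theorem of Hayes, Kunnawalkam Elayavalli and Robert [HKR] uses Dykema's structure theorem as an input. We know of no earlier proof of Theorem 1 that avoids his induction.

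The proof given here works directly with the commutator ideal. Fix minimal projections $p$ and $q$, one from each factor. The element $T=1-(p-q)^2$ is central in $C^*(1,p,q)$, and its distribution is absolutely continuous away from $0$ and $1$. Multiplying $pq(1-p)$ by high powers of $\exp(\sqrt{-1}\,T)$ therefore produces elements that are concentrated on long words. This is enough for an averaging argument, whatever the weights of the two traces may be. It shows that each commutator $[p,q]$ generates a minimal ideal. These ideals coincide because no two of the commutators are orthogonal. The same averaging gives uniqueness of the trace and stable rank 1.

Several ideas are borrowed.

- The averaging descends from [Po]. High powers of a unitary and passage to a full corner are used in [Dy].
- Writing a normalized sum as $S+S^*$, where $S^*xS$ is nearly scalar, is taken from Ozawa [Oz], who credits [VDN] and [HP]. This is the closest antecedent of §3.
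- Deducing stable rank 1 from the inequality $\operatorname{dist}(x,\mathrm{GL})\le\|x\|_2$ is the strategy of [DHR].
- Lemma 3.1 is a resolvent version of a known bound on the spectral radius of $ux$ for a free Haar unitary $u$; compare [HL].

The new step is Lemma 4.1, which together with Proposition 4.2 replaces the induction. No result proved in [Dy] is used, nor is rapid decay, the theory of selflessness, or the structure theory of von Neumann algebra free products.

In §1 we state the two theorems. In §2 we list the general facts to be quoted and compute what is needed about two free projections. In §3 we prove the averaging result and deduce Theorem 2. In §4 we prove Theorem 1.

## §1. Statement of the main results.

Let $A=\mathbb Cp_1\oplus\cdots\oplus\mathbb Cp_n$ and $B=\mathbb Cq_1\oplus\cdots\oplus\mathbb Cq_m$ carry states with $\tau_A(p_i)=\alpha_i>0$ and $\tau_B(q_j)=\beta_j>0$. Put
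$$L_+=\{(i,j)\mid\alpha_i+\beta_j>1\},\qquad L_0=\{(i,j)\mid\alpha_i+\beta_j=1\}.$$

**Theorem 1** (Dykema). *Suppose $n\ge3$ and $m\ge2$, and let $(\mathfrak A,\tau)=(A,\tau_A)*(B,\tau_B)$. Then $\mathfrak A$ has stable rank 1.*

*For $(i,j)\in L_+$, the sequence $(p_iq_j)^k$ converges in norm to $p_i\wedge q_j$, a central projection of trace $\alpha_i+\beta_j-1$. With $r_0=1-\sum_{L_+}p_i\wedge q_j$ and $\mathfrak A_0=r_0\mathfrak A$,*
$$\mathfrak A=\mathfrak A_0\oplus\bigoplus_{(i,j)\in L_+}\mathbb C\,(p_i\wedge q_j).$$

*For $(i,j)\in L_0$, the sequence $(p_iq_j)^k$ tends strongly to $0$ in the GNS representation of $\tau$, and there is a unital $*$-homomorphism $\pi_{(i,j)}:\mathfrak A_0\to\mathbb C$ sending both $r_0p_i$ and $r_0q_j$ to $1$. The algebra*
$$\mathfrak A_{00}=\mathfrak A_0\cap\bigcap_{(i,j)\in L_0}\ker\pi_{(i,j)}$$
*is simple, and its only tracial state is the restriction of $\tau(r_0)^{-1}\tau$. It equals $\mathfrak A_0$ if $L_0$ is empty and is nonunital otherwise.*

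In particular, $\mathfrak A$ is simple exactly when $\alpha_i+\beta_j<1$ for all $i$ and $j$. The second result is not needed for the first, but it comes from the same argument.

**Theorem 2** (Dykema). *Let $(\mathfrak A,\phi)=(A,\phi_A)*(B,\phi_B)$, where $A$ and $B\ne\mathbb C$ are any unital C\*-algebras and the two states have faithful GNS representations. Assume that the centralizer of $\phi_A$ contains a unital subalgebra $C(X)$ on which $\phi_A$ is given by an atomless measure. Then $\mathfrak A$ is simple. If both states are traces, then $\mathfrak A$ has stable rank 1 and $\phi$ is its only tracial state. Otherwise $\mathfrak A$ has no tracial state.*

## §2. Preliminaries.

Ideals are closed and two-sided. We write $P^\perp=1-P$ for a projection $P$, and $\|x\|_2$ for the $L^2$-norm given by the state under discussion.

We recall the basic properties of $(\mathfrak A,\phi)=(A,\phi_A)*(B,\phi_B)$; see [VDN]. The algebra $\mathfrak A$ acts faithfully on $H=L^2(\mathfrak A,\phi)$. A *reduced word* is a nonempty product of letters taken alternately from $A^\circ=\ker\phi_A$ and $B^\circ=\ker\phi_B$. Reduced words have state zero, and together with $1$ they span dense subspaces of $\mathfrak A$ and of $H$. Two reduced words are orthogonal unless they have the same length and begin in the same algebra. In that case their inner product is the product of the inner products of corresponding letters. If $\phi_A$ and $\phi_B$ are traces, then $\phi$ is a faithful trace on $\mathfrak A''$.

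A unital C\*-algebra $\mathcal C$ has *stable rank 1* if its invertible group $\mathrm{GL}(\mathcal C)$ is dense. A nonunital algebra has stable rank 1 if its unitization does. We quote three general results, the last only for Theorem 2.

**Proposition 2.1.**

(i) ([Rø, 2.6]) *A unital C\*-algebra $\mathcal C$ that does not have stable rank 1 contains an element $x$ with $\|x\|=\operatorname{dist}(x,\mathrm{GL}(\mathcal C))=1$.*

(ii) ([Br, 2.8], [Ri, 3.6]) *If $e$ is a nonzero projection in a separable simple C\*-algebra $J$, then $J$ and $eJe$ are stably isomorphic. Hence $J$ has stable rank 1 if $eJe$ does.*

(iii) ([DHR, 4.1(i)]) *If a state $\phi$ on $C(X)$ is given by an atomless measure, then $C(X)$ contains a unitary $v$ with $\phi(v^k)=0$ for all $k\ne0$.*

Let $\nu$ be the semicircle law, with density $\frac1{2\pi}\sqrt{4-t^2}$ on $[-2,2]$. We twice use the standard fact that, for the unilateral shift $V$, the spectral measure of $V+V^*$ at the first basis vector is $\nu$.

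Now let $p$ and $q$ be projections and put
$$T=1-(p-q)^2=1-p-q+pq+qp .$$
Then $0\le T\le1$, and multiplying out shows that $T$ commutes with $p$ and $q$ and that
$$Tp=pqp,\qquad Tq=qpq,\qquad pq(1-p)qp=T(1-T)p,\qquad [p,q]^*[p,q]=T(1-T).\tag{1}$$
Recall also that $(pq)^k=T^{k-1}pq$ converges strongly to $p\wedge q$. The next lemma is classical (see [V2], [ABH]). We include a proof for completeness.

**Lemma 2.2.** *Let $p$ and $q$ be free projections in a von Neumann algebra with a faithful normal tracial state $\tau$. Suppose $\alpha=\tau(p)$ and $\beta=\tau(q)$ lie in $(0,1)$. Then the distribution $\mu$ of $T$ is absolutely continuous on $(0,1)$. Moreover:*

(i) *if $\alpha+\beta<1$, then $\|pq\|<1$;*

(ii) *if $\alpha+\beta=1$, then $\|pq\|=1$ and $p\wedge q=0$;*

(iii) *if $\alpha+\beta>1$, then $(pq)^k\to p\wedge q$ in norm and $\tau(p\wedge q)=\alpha+\beta-1$.*

*Proof.* Put
$$\gamma=\alpha+\beta-2\alpha\beta,\qquad\rho=\sqrt{\alpha\beta(1-\alpha)(1-\beta)},\qquad g=\rho^{-1}(p-\alpha)(q-\beta).$$
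Direct multiplication gives $g^{-1}=\rho^{-1}(q-1+\beta)(p-1+\alpha)$ and $T=\gamma+\rho(g+g^{-1})$. Since $T=T^*$, the last formula also holds with $g^*$ in place of $g$. So the vectors $\xi_k=g^k-g^{*k}$ satisfy
$$\xi_0=0,\qquad(T-\gamma)\xi_k=\rho(\xi_{k+1}+\xi_{k-1}).$$
By freeness, the vectors $g^k,g^{*k}$ $(k\ge1)$ are orthonormal, so $\xi_1,\xi_2,\dots$ are orthogonal and have equal norms. Hence the spectral measure of $T$ at $\rho\xi_1=[p,q]$ is a nonzero multiple of a semicircle law on $[\gamma-2\rho,\gamma+2\rho]$. By (1), this measure is $t(1-t)\,d\mu(t)$. This proves absolute continuity.

Note that
$$1-(\gamma+2\rho)=\Bigl(\sqrt{\alpha\beta}-\sqrt{(1-\alpha)(1-\beta)}\Bigr)^2 .$$
If $\alpha+\beta\ne1$, the spectrum of $T$ therefore does not accumulate at $1$, and $(pq)^k$ converges in norm. If $\alpha+\beta=1$, then $\|T^k[p,q]\|_2^{1/k}\to1$. As $\|T^k[p,q]\|\le2\|T^kp\|=2\|pq\|^{2k}$, this forces $\|pq\|=1$.

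Finally,
$$\tau\bigl(g^k(p\wedge q)\bigr)=\Bigl(\frac{(1-\alpha)(1-\beta)}{\alpha\beta}\Bigr)^{k/2}\tau(p\wedge q),$$
and the left side tends to $0$ by Bessel's inequality. Thus $p\wedge q=0$ when $\alpha+\beta\le1$. This completes (ii), and also (i), because there $\|pq\|^{2k}=\|(pq)^kp\|\to0$. When $\alpha+\beta>1$, the same argument applied to $1-p$ and $1-q$ gives $p\vee q=1$. Hence $\tau(p\wedge q)=\alpha+\beta-\tau(p\vee q)=\alpha+\beta-1$. ∎

## §3. When one projection does the averaging.

We begin with the estimate that produces invertible elements. Fix the continuous function $\theta(t)=\exp\bigl(2\pi\sqrt{-1}\,\nu((-\infty,t])\bigr)$ on $\mathbb R$. It satisfies $\int\theta^k\,d\nu=0$ for all integers $k\ne0$.

**Lemma 3.1.** *Let $\mathcal C\subseteq B(\mathcal K)$ be a unital C\*-subalgebra with a tracial state $\tau$. Suppose $V\in B(\mathcal K)$ satisfies $V^*xV=\tau(x)1$ for all $x\in\mathcal C$, and put $u=\theta(V+V^*)$. If $x\in\mathcal C$, $\|x\|\le1$ and $t=\|x\|_2+\delta$ with $\delta>0$, then $t-ux$ is invertible and*
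$$\|(t-ux)^{-1}\|\le\delta^{-1}+\delta^{-2}.$$

*Proof.* The operator $V$ is an isometry; let $\Omega=1-VV^*$. At every unit vector of $\Omega\mathcal K$, the spectral measure of $V+V^*$ is $\nu$. Hence $\Omega u^k\Omega=0$ for $k\ne0$, and the projections $u^k\Omega u^{-k}$ are mutually orthogonal. Set
$$P=\sum_{k\ge1}u^k\Omega u^{-k},\qquad Q=1-\Omega-P.$$
Then $P$ and $Q$ are orthogonal subprojections of $VV^*$, and $P^\perp u=uQ$. Since $VV^*wVV^*=\tau(w)VV^*$ for $w\in\mathcal C$, taking $w=x$, $x^*x$ and $xx^*$ gives
$$QxP=0,\qquad\|xP\|\le\|x\|_2,\qquad\|Qx\|\le\|x\|_2 .$$
Now $P^\perp ux=uQx$. So $ux$ is upper triangular with respect to $P\mathcal K\oplus P^\perp\mathcal K$, its diagonal entries have norm at most $\|x\|_2$, and its corner entry has norm at most $1$. Inverting the triangular matrix $t-ux$ gives the result. ∎

**Proposition 3.2.** *Let $\mathfrak A\subseteq B(H)$ be a unital C\*-subalgebra and $\omega$ a positive functional on $\mathfrak A$. Suppose given projections $F\in B(H)$ and $f\in\mathfrak A$, a self-adjoint $y\in\mathfrak A$, and elements $c_1,c_2,\ldots\in\mathfrak Af$ such that $h=c_kc_k^*$ is independent of $k$. Assume that*

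(a) *$F^\perp yF^\perp=0=F^\perp(y^2-f)F^\perp$;*

(b) *for every $x\in\mathfrak A$, $\ \|Fc_k^*xc_lF-\delta_{kl}\,\omega(x)F\|\to0$ as $\min(k,l)\to\infty$.*

*Then the following hold.*

(i) *For every $x\in\mathfrak A$, the element $\omega(x)h$ lies in the ideal generated by $x$.*

(ii) *Every tracial state $\sigma$ on $\mathfrak A$ satisfies $\omega(x)\sigma(h)=\omega(1)\sigma(xh)$ for all $x\in\mathfrak A$.*

(iii) *If $h$ is a nonzero projection and $\omega$ restricts to a faithful trace on $h\mathfrak Ah$, then $h\mathfrak Ah$ has stable rank 1.*

*Proof.* Let $\mathcal Q$ be the C\*-algebra of bounded sequences in $B(H)$ modulo norm-null sequences. It contains $B(H)$ as the constant sequences. For $i\ge1$, let $C_i\in\mathcal Q$ be the class of $(c_{k+i})_k$, and put $R_i=C_iF$. By (b),
$$R_i^*xR_j=\delta_{ij}\,\omega(x)F\qquad(x\in\mathfrak A).\tag{2}$$
Taking $x=1$ shows that, for any bounded sequence $(X_i)$ in $\mathcal Q$,
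$$\Bigl\|\sum_{i=1}^NR_iX_i\Bigr\|=O(N^{1/2}).\tag{3}$$

Put $M=y-\frac12yF$. By (a), $y=FM+M^*F$. Thus, with $S_i=R_iMC_i^*$,
$$Z_i:=C_iyC_i^*=S_i+S_i^* .$$
From (2) we get
$$S_i^*xS_j=\delta_{ij}\,\omega(x)\,C_iM^*FMC_i^*\qquad(x\in\mathfrak A).\tag{4}$$

We next compute the average of the right side. Since $MF^\perp=yF^\perp=FyF^\perp$, hypothesis (a) shows that the self-adjoint operator $G=M^*FM-f$ satisfies $F^\perp GF^\perp=0$. Hence $G=FG+F^\perp GF$, and
$$C_iM^*FMC_i^*=h+R_iGC_i^*+(R_iGF^\perp C_i^*)^* .$$
By (3),
$$K_N:=\frac1N\sum_{i=1}^NC_iM^*FMC_i^*\longrightarrow h\quad\text{in norm.}\tag{5}$$

To prove (i) and (ii), expand
$$Z_ixZ_i=S_i^*xS_i+S_ixZ_i+(S_ix^*S_i)^*.$$
The averages of the last two terms tend to $0$ by (3). So (4) and (5) give $\frac1N\sum_{i=1}^N Z_ixZ_i\to\omega(x)h$. Given $x$ and $\epsilon>0$, take $N$ large and then $k$ large. The elements $z_i=N^{-1/2}c_{k+i}\,y\,c_{k+i}^*$ of $\mathfrak A$ then satisfy
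$$\Bigl\|\sum_{i=1}^Nz_ixz_i-\omega(x)h\Bigr\|<\epsilon,\qquad\Bigl\|\sum_{i=1}^Nz_i^2-\omega(1)h\Bigr\|<\epsilon .$$
The first inequality gives (i). Together they give (ii), since $\sigma(\sum z_ixz_i)=\sigma(x\sum z_i^2)$.

To prove (iii), let $\mathcal C=h\mathfrak Ah$, with the tracial state $\tau=\omega(h)^{-1}\omega|_{\mathcal C}$. As $c_k=hc_k$, all $S_i$ and $K_N$ lie in $h\mathcal Qh$. We work in this algebra, represented faithfully and unitally on a Hilbert space. For large $N$, (5) allows us to define
$$W_N=(N\omega(h))^{-1/2}\sum_{i=1}^NS_i,\qquad V_N=W_NK_N^{-1/2}.$$
By (4), $V_N^*xV_N=\tau(x)h$ for $x\in\mathcal C$. In particular $V_N$ is an isometry, so (5) gives $\|V_N-W_N\|\to0$. The element $W_N+W_N^*$ is a multiple of $\sum_{i=1}^N Z_i$, so it is represented by a sequence of self-adjoint elements of $\mathcal C$. Therefore $U_N=\theta(W_N+W_N^*)$ is represented by a sequence of unitaries of $\mathcal C$, and
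$$\|U_N-\theta(V_N+V_N^*)\|\to0 .$$

Let $x\in\mathcal C$ with $\|x\|\le1$, and let $t>\|x\|_2$. The bound in Lemma 3.1 does not depend on $N$, so $t-U_Nx$ is invertible for large $N$. Passing to a late term of the representing sequence, we obtain a unitary $u\in\mathcal C$ for which $t-ux$ is invertible. Then $x-tu^*$ is invertible too. It follows that
$$\operatorname{dist}(x,\mathrm{GL}(\mathcal C))\le\|x\|_2 .$$
If $\mathcal C$ did not have stable rank 1, the element $x$ of Proposition 2.1(i) would therefore satisfy $\|x\|_2=\|x\|=1$. As $\tau$ is a faithful trace, $x$ would be unitary, contradicting $\operatorname{dist}(x,\mathrm{GL}(\mathcal C))=1$. ∎

Since $(c_k)$ is bounded, it suffices to check (b) on a set whose linear span is dense in $\mathfrak A$.

*Proof of Theorem 2.* Let $F$ be the projection onto the closed span of $1$ and the reduced words beginning in $B^\circ$. Then $F^\perp B^\circ F^\perp=0$, and $FwF=0$ for every reduced word $w$ that begins and ends in $A^\circ$. Since $B\ne\mathbb C$ and its GNS representation is faithful, there is a self-adjoint $y\in B^\circ$ with $\phi(y^2)=1$. So (a) holds with $f=1$.

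Take $v\in C(X)$ as in Proposition 2.1(iii), and put $c_k=v^{k^2}$, so that $h=1$. We check (b) with $\omega=\phi$. The powers of $v$ are orthonormal, so for $x\in A$ we have $\phi(xv^k)=\phi(v^kx)\to0$ as $|k|\to\infty$. For $x\in A$,
$$Fc_k^*xc_lF=\phi\bigl(xv^{l^2-k^2}\bigr)F,$$
and (b) follows because $|l^2-k^2|\ge k+l$ when $k\ne l$.

It remains to consider $x=a_0wa_1$, where $a_0,a_1\in A$ and $w$ is a reduced word beginning and ending in $B^\circ$. Here $\phi(x)=0$, while $\phi(c_k^*a_0)$ and $\phi(a_1c_l)$ tend to $0$. So $c_k^*xc_l$ differs by $o(1)$ in norm from a reduced word beginning and ending in $A^\circ$, and (b) holds again.

The GNS representation of $\phi$ is faithful, so $\phi$ does not vanish on any nonzero ideal. Hence $\mathfrak A$ is simple by Proposition 3.2(i). By (ii), any tracial state equals $\phi$, and $\phi$ is a trace exactly when $\phi_A$ and $\phi_B$ are. In that case (iii) gives stable rank 1. ∎

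## §4. Finite dimensional abelian algebras.

Throughout this section $(\mathfrak A,\tau)$ is as in Theorem 1 and $H=L^2(\mathfrak A,\tau)$. For a choice of minimal projections $p\in A$ and $q\in B$, write
$$\alpha=\tau(p),\qquad\beta=\tau(q),\qquad f=1-p,\qquad D=C^*(1,p,q).$$
The element $T=1-(p-q)^2$ is central in $D$. Let $E\in\mathfrak A''$ be its spectral projection for the set $\{0,1\}$.

**Lemma 4.1.** *Let $c\in Df$ satisfy $Ec=0$. Then the hypotheses of Proposition 3.2 hold, for suitable $F$ and $y$, with*
$$c_k=v^{k^2}c,\qquad v=\exp(\sqrt{-1}\,T),\qquad h=cc^*,\qquad\omega(x)=\frac{\tau(xh)}{\tau(f)}.$$

*Proof.* Since $v$ is a central unitary of $D$, we have $c_k\in\mathfrak Af$ and $c_kc_k^*=h$.

Put $a=p-\alpha$ and $b=q-\beta$, and decompose orthogonally
$$A^\circ=\mathbb Ca\oplus A_{\rm out},\qquad B^\circ=\mathbb Cb\oplus B_{\rm out}.$$
Call $a$ and $b$ *inner* letters, and call the elements of $A_{\rm out}\cup B_{\rm out}$ *outer* letters. In this proof a *word* is a reduced word in which every letter is inner or outer. Words and $1$ still span dense subspaces of $\mathfrak A$ and $H$. The words in $a,b$, together with $1$, form an orthogonal basis of $L^2(D)$, and every other word is orthogonal to $D$.

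Because $a^2\in\operatorname{span}\{1,a\}$ and $b^2\in\operatorname{span}\{1,b\}$, we have
$$A_{\rm out}\,a\subseteq A_{\rm out},\qquad B_{\rm out}\,b\subseteq B_{\rm out}.\tag{6}$$
Because $p$ is minimal, $A_{\rm out}=fA\cap\ker\tau$. This self-adjoint space has dimension $n-2>0$. Choose a self-adjoint $y\in A_{\rm out}$ with $\tau(y^2)=\tau(f)$. Then $y^2-f\in A_{\rm out}$ as well.

Let $F$ be the projection onto the closed span of the words whose first letter lies in $A_{\rm out}$. The space $F^\perp H$ is spanned by the vectors $w$ and $aw$, where $w$ is $1$ or a word beginning in $B^\circ$. By (6), $A_{\rm out}$ maps these vectors into $FH$. This proves (a).

Two observations prepare for (b). The first is that
$$FdF=\frac{\tau(fd)}{\tau(f)}\,F\qquad(d\in D).\tag{7}$$
Indeed, $D$ is the closed span of $1$, $pD$, $Dp$ and the words in $a,b$ that begin and end with $b$. The two sides of (7) agree at $1$. Both vanish on $pD$ and $Dp$, since $pF=0$ and $pf=0$. If $d$ is a word beginning and ending with $b$, then $dFH$ lies in the closed span of the words beginning with $b$. So $FdF=0$, and $\tau(fd)=0$ by freeness.

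The second observation is that
$$\tau(dv^kc)\to0\quad\text{as }|k|\to\infty\qquad(d\in D).\tag{8}$$
These numbers are values of the Fourier transform of the measure $Y\mapsto\tau(1_Y(T)cd)$. That measure is absolutely continuous by Lemma 2.2 and the assumption $Ec=0$. So (8) is the Riemann–Lebesgue lemma.

Now let $x\in D$. By (7),
$$Fc_k^*xc_lF=\tau(f)^{-1}\,\tau\bigl(c^*x\,v^{l^2-k^2}c\bigr)F .$$
This equals $\omega(x)F$ if $k=l$. For $k\ne l$ it tends to $0$ by (8). So (b) holds on $D$.

It remains to treat a word $x$ containing an outer letter. Then $\omega(x)=0$, because $h\in D$. Let $s$ be the length of $x$. For $r\ge1$, let $P_r$ be the projection onto the closed span of the words that begin with at least $r$ inner letters. We claim that
$$P_sxP_s=0\qquad\text{and}\qquad\|P_s^\perp c_kF\|\to0.\tag{9}$$
Together these give $\|Fc_k^*xc_lF\|\to0$, which completes the proof of (b).

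For the first claim, write $x=x_1zx_2$, where $z$ is the last outer letter of $x$ and $x_1,x_2$ may be empty. An inner letter maps $P_rH$ into $P_{r-1}H$ for $r\ge2$, so $x_2P_sH\subseteq P_1H$. By (6), $z$ sends a word beginning with an inner letter to a word beginning with an outer letter from the same algebra as $z$. Multiplication by $x_1$ is then concatenation. Thus $xP_sH$ lies in the closed span of the words with an outer letter among their first $s$ letters, which is orthogonal to $P_sH$.

For the second claim, let $d$ be a word in $a,b$ of length greater than $s$. Then $dFH\subseteq P_sH$. This is clear if $d$ ends in $b$, and otherwise it follows from $aF=-\alpha F$. For general $d\in D$, let $\Pi d$ be the orthogonal projection of $d$ onto the span of $1$ and the words in $a,b$ of length at most $s$. By linearity and continuity, $P_s^\perp dF=P_s^\perp(\Pi d)F$. Applying (7) to $(\Pi d)^*(\Pi d)$ gives
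$$\|P_s^\perp dF\|\le\|(\Pi d)F\|\le\tau(f)^{-1/2}\|\Pi d\|_2 .$$
As $\Pi$ has finite rank, (8) shows that $\|\Pi c_k\|_2\to0$. This proves (9). ∎

Let $J$ be the commutator ideal of $\mathfrak A$. It is generated by the elements $[p_i,q_j]$.

**Proposition 4.2.** *The algebra $J$ is simple, and every tracial state on $J$ is a multiple of $\tau|_J$.*

*Proof.* Put $a_i=p_i-\alpha_i$ and $b_j=q_j-\beta_j$, so that $[p_i,q_j]=a_ib_j-b_ja_i$. By freeness,
$$\tau\bigl([p_i,q_j]^*[p_{i'},q_{j'}]\bigr)=2\,\tau(a_ia_{i'})\,\tau(b_jb_{j'})=2\,\alpha_i(\delta_{ii'}-\alpha_{i'})\,\beta_j(\delta_{jj'}-\beta_{j'})\ne0 .$$
So the ideals $J_{ij}$ generated by the individual commutators $[p_i,q_j]$ are nonzero, and any two of them have nonzero intersection.

Fix $p=p_i$ and $q=q_j$, and take $c=pqf$ and $h=cc^*$. Since $c=p[p,q]$ and $[p,q]=c-c^*$, the element $h$ generates $J_{ij}$. By (1), $h=T(1-T)p$. Hence $Ec=0$, and Lemma 4.1 applies.

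Let $I\subseteq J_{ij}$ be a nonzero ideal. Then $Ih\ne0$, since otherwise $I^2\subseteq IJ_{ij}=0$. Choose $w\in I$ with $wh\ne0$. The element $x=hw^*w$ of $I$ satisfies $\tau(xh)=\|wh\|_2^2>0$, so $h\in I$ by Proposition 3.2(i). Thus each $J_{ij}$ is a minimal nonzero ideal. Since any two of them meet, they all coincide, and so they equal $J$. Ideals of $J$ are ideals of $\mathfrak A$, so $J$ is simple.

A tracial state $\sigma$ on the ideal $J$ extends canonically to a tracial state on $\mathfrak A$. By Proposition 3.2(ii), applied to $x=x_2x_1$,
$$\sigma(x_1hx_2)=\frac{\sigma(h)}{\tau(h)}\,\tau(x_1hx_2)\qquad(x_1,x_2\in\mathfrak A).$$
The elements $x_1hx_2$ span a dense subspace of $J$, so $\sigma$ is a multiple of $\tau|_J$. ∎

We next identify $J$ with $\mathfrak A_{00}$.

**Proposition 4.3.** *All the assertions of Theorem 1, other than the one on stable rank, hold, and $\mathfrak A_{00}=J$.*

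*Proof.* A character of $\mathfrak A$ takes the value $1$ at exactly one $p_i$ and exactly one $q_j$. It is determined by the pair $(i,j)$, and its existence forces $\|p_iq_j\|=1$. Conversely, if $\|p_iq_j\|=1$, choose a state taking the value $1$ at $p_iq_jp_i$. Its GNS vector is fixed by $p_i$ and $q_j$, hence is a joint eigenvector for $A$ and $B$. So this state is a character.

By Lemma 2.2, the characters $\pi_{(i,j)}$ of $\mathfrak A$ are therefore indexed by $L_+\cup L_0$. As $\mathfrak A/J$ is abelian,
$$J=\bigcap_{(i,j)\in L_+\cup L_0}\ker\pi_{(i,j)},\qquad\mathfrak A/J\cong\mathbb C^{L_+\cup L_0}.\tag{10}$$

The assertions about the limits of $(p_iq_j)^k$ and their traces are contained in Lemma 2.2. For $(i,j)\in L_+$, the identity
$$x(p_i\wedge q_j)=\pi_{(i,j)}(x)\,(p_i\wedge q_j)=(p_i\wedge q_j)x$$
holds for $x\in A\cup B$, hence for all $x\in\mathfrak A$. The projections $p_i\wedge q_j$ are mutually orthogonal. This gives the direct sum decomposition, with $\mathfrak A_0=\bigcap_{L_+}\ker\pi_{(i,j)}$. A character indexed by $L_0$ kills each $p_i\wedge q_j$ with $(i,j)\in L_+$, so it takes the value $1$ at $r_0$ and restricts to $\mathfrak A_0$ as required. By (10), $\mathfrak A_{00}=J$, which is simple by Proposition 4.2.

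Let $z\in\mathfrak A''$ be the strong limit of an approximate unit of $J$. It is a central projection with $z\le r_0$. Since $z^\perp$ annihilates all commutators, $z^\perp p_iq_j$ is a projection dominated by $p_i\wedge q_j$. Summing over all $(i,j)$, and using that $p_i\wedge q_j=0$ outside $L_+$, we get $z^\perp\le1-r_0$. Thus $z=r_0$.

It follows that $\tau|_J$ has norm $\tau(r_0)$. By Proposition 4.2, $\tau(r_0)^{-1}\tau|_J$ is the only tracial state on $J$. Finally, if $J$ is unital, then $r_0=z\in J$, which forces $L_0$ to be empty. ∎

The next proposition completes the proof of Theorem 1.

**Proposition 4.4.** *The algebra $\mathfrak A$ has stable rank 1.*

*Proof.* Choose $p\in A$ and $q\in B$ to be minimal projections of least trace in their respective algebras. Then $\alpha\le\frac13$ and $\beta\le\frac12$, so $\|pq\|<1$ by Lemma 2.2. Put $e=q$ if $\beta\le\alpha$, and $e=p$ otherwise. We claim that
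$$e\in J,\qquad Ee=0,\qquad eqfqe\ \text{ is invertible in }eDe .$$

Suppose $\beta\le\alpha$. Since $n\ge3$, we have $\alpha_i+\beta\le\alpha_i+\alpha<1$ for all $i$. So $q\in J$ by (10). Since $\beta+\tau(f)\le1$, Lemma 2.2 gives $q\wedge f=0$. As $Tq=qpq$, we get $Eq=q\wedge p+q\wedge f=0$. Also $qfq=q-qpq$ is invertible in $qDq$, because $\|pq\|<1$.

Suppose $\alpha<\beta$. Then $\alpha+\beta_j<\beta+\beta_j\le1$ for all $j$, so $p\in J$ by (10). Lemma 2.2 gives $\|p(1-q)\|<1$. Together with $\|pq\|<1$, this shows that the spectrum of $Tp=pqp$ in $pDp$ lies in $(0,1)$. Hence $Ep=0$, and $pqfqp=T(1-T)p$ is invertible in $pDp$. This proves the claim.

Now put
$$c=(eqfqe)^{-1/2}\,eqf,$$
with the inverse taken in $eDe$. Then $c\in Df$, $cc^*=e$ and $Ec=0$. The functional $\omega$ of Lemma 4.1 restricts to the faithful trace $\tau(f)^{-1}\tau$ on $e\mathfrak Ae=eJe$. By Proposition 3.2(iii), $eJe$ has stable rank 1. By Propositions 4.2 and 2.1(ii), so does $J$, and hence so does $\mathbb C1+J$.

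Finally, let $x\in\mathfrak A$. After adding an arbitrarily small scalar, we may assume that the image of $x$ in the finite dimensional abelian algebra $\mathfrak A/J$ is invertible. That image is then an exponential, so $\exp(-w)x\in1+J$ for some $w\in\mathfrak A$. Therefore $\exp(-w)x$ is a limit of invertible elements, and so is $x$. ∎
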